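\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bdry}{\partial}
\newcommand{\op}{\operatorname}
\newcommand{\wh}{\widehat}

\begin{document}

\title[The contact class, fillings, and Reeb orbits]{The higher-dimensional contact class, Liouville fillings, and Reeb orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of the theorem of Colin, Honda and Tian that a contact manifold with vanishing contact class in higher-dimensional Heegaard Floer homology has no Liouville filling and satisfies the Weinstein conjecture. Two elementary estimates, one from Stokes' theorem and one from the coarea formula, replace the use of Stein structures and of SFT compactness at a concave end. Both conclusions then follow from a single statement.
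\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $(M,\xi)$ be a closed contact manifold of dimension $2n+1\geq 5$, supported by an open book with Weinstein page $(W,\beta,\phi)$ and monodromy $h$. To these data Colin, Honda and Tian \cite{CHT} associate a complex $(\wh{CF},d)$ over a ring of power series in $\hbar$, together with a cocycle $\mathbf{x}$. The class of $\hbar^p\mathbf{x}$ is the {\em $p$-twisted contact class} $c^p(W,\beta,\phi;h)$.

\subsection{The vanishing criterion}

Our aim is a new proof of their main result:

\begin{thm}[Colin-Honda-Tian]\label{thm: main}
Suppose that $c^p(W,\beta,\phi;h)=0$ for some $p$. Then:
\begin{enumerate}
\item $(M,\xi)$ has no Liouville filling; and
\item every contact form for $\xi$ has a closed Reeb orbit, and in fact a null-homologous Reeb link.
\end{enumerate}
\end{thm}

A {\em Reeb link} is a nonempty finite collection of closed Reeb orbits, with multiple covers and repetitions allowed. We deduce Theorem~\ref{thm: main} from the following, where the field $\F$ is specified in Section~\ref{subsection: foundations}.

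\begin{thm}\label{thm: augmentation}
Suppose that either
\begin{enumerate}
\item[(a)] $(M,\xi)$ has a Liouville filling; or
\item[(b)] some contact form $\alpha$ for $\xi$ has no null-homologous Reeb link.
\end{enumerate}
Then there is an $\hbar$-linear map $\Phi:\wh{CF}\to\F[[\hbar]]$ such that $\Phi\circ d=0$ and $\Phi(\mathbf{x})=\pm1+O(\hbar)$.
\end{thm}

Indeed, in either case $\Phi(\hbar^p\mathbf{x})\neq0$, so $\hbar^p\mathbf{x}$ is not in the image of $d$. This remains true if $\hbar$ is inverted. Theorem~\ref{thm: augmentation} is proved in Section~\ref{section: count}.

\subsection{Comparison with earlier work}

The plan of counting curves in a cobordism that ends on $M$ is that of \cite{CHT}, where the cobordism is adapted from \cite{CGH}. Cobordisms between open books and fibrations go back to \cite{El,DGZ}. Compared with the proof in the 2020 version of \cite{CHT}, three things change.

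\begin{enumerate}
\item The cobordism is a region in a flat bundle over a punctured disk, and its symplectic form is given by one formula (Section~\ref{section: E}).
\item In \cite{CHT} the curves asymptotic to $\mathbf{x}$ are determined using the existence theorem for Stein structures \cite{CE}, an asymptotic expansion, and the maximum principle. We apply Stokes' theorem once (Section~\ref{subsection: Stokes}). This is a variant of the integrated maximum principle of Abouzaid-Seidel \cite{AS}.
\item In \cite{CHT} Reeb orbits come from SFT breaking at the concave end. We show directly that in Case (b) curves enter this end only to a bounded depth (Section~\ref{subsection: depth}), so that it behaves like a filling. No curves asymptotic to Reeb orbits appear, and $\alpha$ may be degenerate.
\end{enumerate}

The principle behind (3) is due to Hofer \cite{Ho}. A version for curves of bounded genus, which relies on a compactness theorem for holomorphic curves, is in \cite{AFM}, and estimates on level sets of curves are central to \cite{FH}. Our argument uses only an inequality for loops and is independent of the genus.

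\subsection{Foundations}\label{subsection: foundations}

We assume the standard analysis that underlies the definition of $d$; it is listed in Section~\ref{subsection: analysis}. Its one delicate point is the presence of {\em ghosts}, i.e., constant components of limit curves. There are two conventions for defining $d$, and we treat both.

\begin{enumerate}
\item[(C1)] The 2020 version of \cite{CHT} counts curves with smooth domain, over $\Z$. Here we take $\F=\Z/2$, so no orientations are needed. We rule out ghosts when $n=2$, and modulo $\hbar^4$ when $n\geq3$. This gives Theorem~\ref{thm: main} for all $p$ when $n=2$ and for $p\leq3$ in all dimensions. (The examples of \cite{CHT} have $p\leq 1$.) Outside this range we know of no proof that such counts define a complex, and we make no claim about them.
\item[(C2)] For $n\geq3$ the theory is now defined by counting Kuranishi replacements of the moduli spaces, over $\F=\Q$; see \cite{HKTY,KY}, which follow the journal version of \cite{CHT}. With this definition we obtain Theorem~\ref{thm: main} for all $n\geq3$ and all $p$. We regard the replacement procedure as part of the foundations: we apply it to one more moduli problem and do not redo its construction.
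\end{enumerate}

Sections~\ref{section: E} and \ref{section: estimates} hold for arbitrary nodal curves and do not depend on the convention.

\section{Preliminaries}

In this section we recall the complex of \cite{CHT} and fix the auxiliary choices in its definition.

\subsection{The Lagrangian spheres}

Let $a_1,\dots,a_\kappa$ be the cocores of the critical handles of $W$. Attaching Weinstein handles along the $\bdry a_i$ gives a Liouville domain $(\Sigma,\beta)$, with completion $\wh\Sigma$, in which the $a_i$ close up to disjoint spheres $S_i$ with $\beta|_{S_i}=0$. The hypersurface $\bdry W$ has a collar
$$N=[-\varepsilon,\varepsilon]_\sigma\times\bdry W,\qquad \beta=e^\sigma\beta_0,\qquad W\cap N=\{\sigma\leq0\}.$$
We take $h$ to be supported in the interior of $W-N$ and extend it by the identity. Since $H^1_c(\op{int}W;\R)\simeq H_{2n-1}(W;\R)=0$, we have $h^*\beta=\beta+dk$, where $k$ is supported in $W-N$.

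Let $f:\wh\Sigma\to\R$ be a small compactly supported function, and let $\varphi_\tau$ be the flow of $X_f$, where $i_{X_f}d\beta=df$. We put $S_i'=h(\varphi_1(S_i))$. The function $f$ satisfies:
\begin{enumerate}
\item[(F1)] $f|_{S_i}$ has two critical points, a maximum in $W-N$ and a minimum $x_i$ outside $W\cup N$;
\item[(F2)] near $x_i$ we have $f=\frac c2\sum q_j^2$ with $c>0$, in coordinates in which $d\beta=\sum dq_j\wedge dp_j$ and $S_i=\{p_1=\dots=p_n=0\}$;
\item[(F3)] $f$ is a function of $\sigma$ in $N$ near each $\varphi_\tau(S_i)$, $\tau\in[0,1]$;
\item[(F4)] $\bigcup S_i$ and $\bigcup S_i'$ are transverse, and the $x_i$ are their only intersection points outside $\op{int}W$.
\end{enumerate}
The signs are those of the local calculation in \cite[Section 2.2]{CHT}.

\subsection{The complex}

Let $J_\Sigma$ be a $d\beta$-tame almost complex structure on $\wh\Sigma$ which is adapted to the contact form on $\wh\Sigma-\Sigma$, is standard at $x_i$ in the coordinates (F2), and for which $-d\sigma\circ J_\Sigma$ is a positive multiple of $\beta$ on $N$. On $\R_s\times[0,1]_t\times\wh\Sigma$, let $J^\Diamond$ be a small generic $s$-invariant perturbation of $i\oplus J_\Sigma$, with $J^\Diamond\bdry_s=\bdry_t$, which is supported over $\op{int}W$ and away from $t=0,1$. Note that $d\beta\geq0$ on $J^\Diamond$-complex lines.

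The generators of $\wh{CF}$ are the tuples $\mathbf{y}=\{y_1,\dots,y_\kappa\}$ of intersection points that use each $S_i$ and each $S_i'$ once. In particular $\mathbf{x}=\{x_1,\dots,x_\kappa\}$. The coefficient of $\hbar^{\kappa-\chi}\mathbf{y}'$ in $d\mathbf{y}$ counts, modulo translation, the index $1$ curves in $\R\times[0,1]\times\wh\Sigma$ whose compactified domain has Euler characteristic $\chi$, which have one boundary arc on each $\R\times\{1\}\times S_i$ and each $\R\times\{0\}\times S_i'$, and which tend to $\mathbf{y}$ as $s\to+\infty$ and to $\mathbf{y}'$ as $s\to-\infty$.

In \cite{CHT} a curve also carries a weight $e^A$ in a Novikov ring. By exactness all the classes $A$ have zero area, so this is an ordinary group ring. We may therefore set $e^A=1$ and work over $\F[[\hbar]]$.

\section{The manifold $E$}\label{section: E}

\subsection{A flat bundle containing $M$}

For $z\in\C$ write $\rho=|z|^2$ and $\theta=\frac1{2\pi}\arg z\in\R/\Z$. Let $P$ be the union of $\C\times(\wh\Sigma-(W-N))$, with its boundary removed, and the flat bundle
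$$\big((0,\infty)_\rho\times[0,1]_\theta\times\wh\Sigma\big)/(\rho,1,x)\sim(\rho,0,h(x))$$
over $\C-\{0\}$. We write $\pi:P\to\C$ for the projection. If $\zeta(\theta)$ equals $0$ near $0$ and $1$ near $1$, then
$$\lambda=\rho\,d\theta+\beta+d(\zeta k)$$
is a $1$-form on $P$, and $d\lambda=d\rho\wedge d\theta+d\beta$.

Fix $\rho_0>\max|\zeta'k|$. Let $\varrho:W\to[0,\rho_0]$ be equal to $\rho_0$ away from $W\cap N$, a nonincreasing function of $\sigma$ on $W\cap N$, and equal to $-\sigma$ near $\bdry W$. The Liouville vector field of $\lambda$ is positively transverse to the hypersurface $\{\rho=\varrho\}$: over $W-N$ its $\rho$-component is $\rho_0+\zeta'k>0$, and over $N$ it is $\rho\bdry_\rho+\bdry_\sigma$. The restriction $\alpha_0$ of $\lambda$ to this hypersurface is the usual contact form of the open book \cite[Section 7.3]{Ge}, so we identify the hypersurface with $(M,\xi)$.

We now remove the region $\{x\in W,\ \rho<\varrho(x)\}$ from $P$ and glue in an exact symplectic manifold $V$, extending $\lambda$ over it:
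\begin{enumerate}
\item[(a)] In Case (a), $V$ is the filling. After rescaling it and adding a piece of the symplectization, its Liouville form restricts to $\alpha_0$ on $M$.
\item[(b)] In Case (b), $V$ is the part of the symplectization of $(M,\xi)$ below $\alpha_0$. After multiplying $\alpha$ by a constant, $V$ is the union of a compact set and the {\em concave end} $((-\infty,0]_r\times M,e^r\alpha)$.
\end{enumerate}

Take $\rho_1>2\rho_0$ and let $B$ be the disk $\{\rho\leq\rho_1\}$ minus its boundary point with $\theta=\frac12$. We define $E$ to be the union of $V$ and the remaining part of $\pi^{-1}(B)$.

Choose holomorphic coordinates $(s,t)\in[0,\infty)\times[0,1]$ on a small neighborhood of the puncture of $B$, on which $d\rho\wedge d\theta\leq ds\wedge dt$. Over it $E$ is a product with $\wh\Sigma$, which we call the {\em strip end}. The form $d\lambda$ tames $J^\Diamond$ there, since at each point it is a convex combination of $ds\wedge dt+d\beta$ and $d\beta$, with positive weight on the former.

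\subsection{The boundary condition}

The oriented line $\bdry B$ leaves the strip end along $t=1$, crosses the ray $\theta=1\sim0$, and returns along $t=0$. Let $\tau:\bdry B\to[0,1]$ be a nondecreasing function which rises from $0$ to $1$ within $\theta\in[0.6,0.9]$. Let $L_i\subset\bdry E$ have fiber $\varphi_{\tau(z)}(S_i)$ over $z$ before the ray and $S_i'$ after it. Then $L_i\simeq\bdry B\times S_i$ is simply connected, and on the strip end it agrees with the boundary conditions for $d$.

Extend $d\tau$ to the $1$-form $\nu=\zeta_1(\rho/\rho_1)\,\tau'(\theta)\,d\theta$ on $B$, where $\zeta_1=0$ on $[0,\frac12]$ and $\zeta_1=1$ near $1$, and set
$$\Omega=d(\lambda+f\nu).$$
Since $d\beta|_{L_i}=d\tau\wedge df$, we have $\Omega|_{L_i}=0$. The term $d(f\nu)$ has size $O(\rho_1^{-1/2})$. We fix $\rho_1$ so large that $\Omega$ tames $i\oplus J_\Sigma$ on the support of this term. Then $\Omega$ is symplectic on $E$.

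\subsection{Curves in $E$}

Let $J$ be an $\Omega$-tame almost complex structure on $E$ such that:
\begin{enumerate}
\item[(J1)] $J=i\oplus J_\Sigma$ on $B\times(\wh\Sigma-W)$;
\item[(J2)] $\pi$ is holomorphic near $\bdry E$;
\item[(J3)] on the strip end, $J-J^\Diamond$ and its derivatives decay faster than any exponential as $s\to\infty$;
\item[(J4)] on the concave end, $J$ is $r$-invariant, takes $\bdry_r$ to the Reeb vector field $R$ of $\alpha$, and restricts to a $d\alpha$-compatible structure on $\xi$.
\end{enumerate}

A {\em curve asymptotic to $\mathbf{y}$} is a stable $J$-holomorphic map $u:\dot F\to E$ with boundary on $\bigcup L_i$. Here $\dot F$ is a compact, possibly nodal, bordered Riemann surface $F$ minus $\kappa$ boundary points, at least one on each connected component, and at these punctures $u$ tends to the strips $[0,\infty)\times[0,1]\times\{y_i\}$. We write $\chi(u)\leq\kappa$ for the Euler characteristic of the smoothing of $F$. From now on ``component'' means a component of the normalization.

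\begin{lemma}\label{lemma: basic}
There is a constant $T$ such that every curve $u$ satisfies the following:
\begin{enumerate}
\item $\int u^*\Omega\leq T$, and every nonconstant component has a puncture.
\item $u$ is disjoint from $B\times(\wh\Sigma-\Sigma)$.
\item The nonconstant components meet $\bdry E$ only along their boundaries. These boundaries consist of one arc on each $L_i$, which $\pi$ maps to $\bdry B$ by an orientation-preserving diffeomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The form $\Omega$ is exact and the $L_i$ are simply connected Lagrangians. By Stokes' theorem, the area of $u$ depends only on $\mathbf{y}$, and a component without punctures has zero area.

(2) This is the maximum principle for the projection to $\wh\Sigma-\Sigma$, which is holomorphic by (J1).

(3) Let $v$ be a nonconstant component. If an interior point were mapped to $\bdry E$, then by (J2) and the open mapping theorem $v$ would lie in a fiber of $\pi$, contradicting (1). By the Hopf lemma, $\pi\circ v$ is therefore an orientation-preserving immersion of the boundary into the line $\bdry B$. So there are no boundary circles, and each arc is mapped diffeomorphically. Exactly one arc leaves the strip end along each $L_i$.
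\end{proof}

\section{Two estimates}\label{section: estimates}

\subsection{Curves asymptotic to the contact class}\label{subsection: Stokes}

By (F2) and (J1), $B\times\{x_i\}$ is a holomorphic disk with boundary on $L_i$. We call it a {\em constant section}.

\begin{prop}\label{prop: constant}
A nonconstant component $v$ whose punctures are all asymptotic to points of $\mathbf{x}$ is a constant section. The constant sections are regular and have index $0$.
\end{prop}

\begin{proof}
Let $\psi:\wh\Sigma\to[0,1]$ vanish near $W$, equal $1$ beyond $N$, and be a nondecreasing function of $\sigma$ on $N$. Write $\psi'=d\psi/d\sigma$ on $N$ and $\psi'=0$ elsewhere. The form $\eta=\psi\beta$ on $B\times(\wh\Sigma-W)$ extends by zero to $E$. By (J1),
$$d\eta=\psi\,d\beta+\psi'\,d\sigma\wedge\beta$$
is nonnegative on complex lines. Where $\psi>0$, it vanishes only on the lines tangent to $B$.

In $N$, near $\varphi_\tau(S_i)$, (F3) gives $X_f=-e^{-\sigma}\frac{df}{d\sigma}R_{\beta_0}$. Hence
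$$i_{X_f}d\eta=(\psi+\psi')\,df,$$
and this identity also holds outside $N$. The right-hand side is closed and invariant under the flow. Let $g:S_i\to\R$ be its primitive with $g(x_i)=0$. Since $g$ is nondecreasing along the gradient lines of $f|_{S_i}$, (F1) gives $g\geq0$. On $L_i\simeq\bdry B\times S_i$ we obtain $d\eta=d\tau\wedge dg$, i.e.,
$$\eta+g\,d\tau\quad\text{is closed on }L_i.$$

A boundary arc of $v$ on $L_i$ starts and ends at $x_i$, so it is homotopic in $L_i$ to $\bdry B\times\{x_i\}$. The form $\eta+g\,d\tau$ vanishes on the latter arc. Therefore
$$0\leq\int v^*d\eta=\int_{\bdry}v^*\eta=-\int_{\bdry}v^*(g\,d\tau)\leq0,$$
where the last inequality uses Lemma~\ref{lemma: basic}(3). So the projection of $v$ to $\wh\Sigma$ is locally constant where $\psi>0$. The preimage of $B\times\{x_i\}$ is thus open and closed. It is nonempty for some $i$, so $v$ maps to $B\times\{x_i\}$, with degree $1$ by Lemma~\ref{lemma: basic}(3).

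By (F2), the normal linearized operator of a constant section is the sum of $n$ copies of $\overline\bdry$ on $B$, with boundary condition $e^{-i\vartheta}\R$, where $\vartheta=\arctan(c\tau)$. Let $G$ be holomorphic on $B$, with bounded imaginary part equal to $\vartheta$ on $\bdry B$. Multiplication by $e^G$ turns the boundary condition into $\R$ and imposes decay like $e^{-s\arctan c}$ at the puncture. On a disk, $\overline\bdry$ with real boundary values is onto and its kernel consists of the real constants. As $0<\arctan c<\pi$, the decay condition removes exactly this kernel, and the operator is invertible.
\end{proof}

\subsection{The concave end}\label{subsection: depth}

In this subsection we are in Case (b). Give $M$ the metric $|w|^2=\alpha(w)^2+d\alpha(\pi_\xi w,J\pi_\xi w)$, where $\pi_\xi$ is the projection to $\xi$ along $R$. For a finite union $\gamma$ of smooth loops, put
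$$A(\gamma)=\int_\gamma\alpha,\qquad \ell(\gamma)=\int|\pi_\xi\dot\gamma|.$$

\begin{lemma}\label{lemma: loops}
There is a constant $C$ such that $A(\gamma)\leq C\,\ell(\gamma)^2$ whenever $\alpha(\dot\gamma)>0$, $A(\gamma)\leq T$, and $[\gamma]=0\in H_1(M;\Z)$.
\end{lemma}

\begin{proof}
Choose $\delta>0$ so that every loop of length $<2\delta$ lies in one of finitely many closed Darboux balls, on which $\alpha=dq_0+\sum_{j\geq1}p_j\,dq_j$. For such a loop, $A$ is the symplectic area enclosed by its projection along $R=\bdry_{q_0}$, and the length of this projection is at most a constant times $\ell$. Hence these loops are contractible and satisfy $A\leq C_0\ell^2$ for a uniform $C_0$.

Suppose the lemma fails. Then there are $\gamma^m$ as in the statement with
$$m\,\ell(\gamma^m)^2<A(\gamma^m)\leq T,$$
so $\ell(\gamma^m)\to0$. Discard the loops of $\gamma^m$ with $A<\delta$. For large $m$ each has length at most $A+\ell<2\delta$. They are therefore contractible, and together they contribute at most $C_0\ell(\gamma^m)^2$ to $A(\gamma^m)$. If also $m>C_0$, what remains is a nonempty null-homologous union of at most $T/\delta$ loops.

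Parametrize these loops so that $\alpha(\dot\gamma)=1$. Their periods lie in $[\delta,T]$, and $\int|\dot\gamma-R|\leq\ell(\gamma^m)\to0$. Pass to a subsequence for which the number of loops is constant and their periods and starting points converge. By Gronwall's inequality the loops converge uniformly to closed Reeb orbits. These form a null-homologous Reeb link, a contradiction.
\end{proof}

\begin{prop}\label{prop: depth}
Every curve in $E$ is disjoint from $\{r<-CT\}$.
\end{prop}

\begin{proof}
It suffices to treat a nonconstant component $v$. Write $v=(a,w)$ on the preimage of the concave end, which is compact and disjoint from the boundary. For a regular value $r<0$ of $a$, orient $\Gamma_r=\{a=r\}$ as the boundary of $\{a\leq r\}$. Then $\gamma_r=w|_{\Gamma_r}$ is null-homologous. Since $v$ has a puncture, $\Gamma_r$ is nonempty for $\min a<r<0$.

Fix a conformal metric on the domain. By (J4), the number $\mu=|\pi_\xi dw(e)|$ is the same for all unit vectors $e$ at a given point, and
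$$w^*d\alpha=\mu^2\,d\op{vol},\qquad \alpha(\dot\gamma_r)=|\nabla a|>0,$$
where $\Gamma_r$ is parametrized by arc length. By Stokes' theorem,
$$A(\gamma_r)=\int_{\{a\leq r\}}\mu^2\,d\op{vol}=e^{-r}\int_{\{a\leq r\}}v^*\Omega\leq e^{-r}T.$$
The second expression is nondecreasing in $r$. Letting $r\to0$ gives $\int_{\{a<0\}}\mu^2\,d\op{vol}\leq T$, and so $A(\gamma_r)\leq T$ for all regular $r<0$.

Lemma~\ref{lemma: loops} and the Cauchy-Schwarz inequality now give
$$A(\gamma_r)\leq C\Big(\int_{\Gamma_r}\mu\Big)^2\leq C\int_{\Gamma_r}|\nabla a|\int_{\Gamma_r}\frac{\mu^2}{|\nabla a|}=C\,A(\gamma_r)\int_{\Gamma_r}\frac{\mu^2}{|\nabla a|}.$$
Hence $\int_{\Gamma_r}\mu^2/|\nabla a|\geq1/C$ for almost every $r\in(\min a,0)$. Integrating in $r$ with the coarea formula yields $|\min a|/C\leq T$.
\end{proof}

\section{The map $\Phi$}\label{section: count}

By Lemma~\ref{lemma: basic}(2) and Proposition~\ref{prop: depth}, all curves lie in the union of a fixed compact set and $[0,\infty)\times[0,1]\times\Sigma$. Cases (a) and (b) need no longer be distinguished.

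\subsection{Standard facts}\label{subsection: analysis}

We use the following, for curves in $E$ and in $\R\times[0,1]\times\wh\Sigma$.

\begin{enumerate}
\item[(A1)] {\em Regularity.} If the almost complex structure is generic in an open set, then components with an injective point in this set are regular. Interior double points and critical points that involve such a component occur in codimension at least $2n-2$. See \cite{Li,OZ,Ze}.
\item[(A2)] {\em Compactness and gluing.} A sequence of curves in $E$ with fixed $\mathbf{y}$ and $\chi$, bounded area, and images confined as above has a subsequence converging to a building, with one level in $E$ and finitely many in $\R\times[0,1]\times\wh\Sigma$. A regular building with smooth domains, made of an index $0$ level in $E$ and an index $1$ level in the strip, is the limit of exactly one end of the index $1$ moduli space. See \cite{Li} and the references there.
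\item[(A3)] {\em Ghost bubble censorship.} In a limit of curves with smooth domains, a ghost can be attached only at a critical point or a multiple point of the nonconstant part. This is a local statement; see \cite{DW} and \cite[Theorem 1.1]{ES}.
\end{enumerate}

Choose $J$ generic subject to (J1)--(J4). A nonconstant component is either a constant section or, by Proposition~\ref{prop: constant} and (F4), has a puncture asymptotic to a point of $\op{int}W$. Near such a puncture it has injective points where $J$ can be perturbed freely. So all nonconstant components are regular, and (A1) applies to all but the constant sections, which are embedded and disjoint.

\subsection{Proof of Theorem~\ref{thm: augmentation}}

Let $\mathcal{M}^{\op{ind}=j,\chi}(\mathbf{y})$ be the moduli space of curves in $E$ with smooth domain, index $j$, and Euler characteristic $\chi$ that are asymptotic to $\mathbf{y}$. We define
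$$\Phi(\mathbf{y})=\sum_{\chi\leq\kappa}\#\mathcal{M}^{\op{ind}=0,\chi}(\mathbf{y})\cdot\hbar^{\kappa-\chi},$$
where $\#$ is taken in the same convention as for $d$.

\medskip\noindent
{\em Step 1: Limits.} Let $u_m\in\mathcal{M}^{\op{ind}=j,\chi}(\mathbf{y})$, $j\leq1$, converge to a building, and let $u'$ be the collection of its nonconstant components.

No degeneration occurs at the boundary. Indeed, the proof of Lemma~\ref{lemma: basic}(3) applies to every level. It shows that near each point of its boundary, $u'$ is a single graph over a half-disk in the base. The nearby part of $u_m$ then maps properly and holomorphically to this half-disk with degree $1$, so it is also a graph.

Suppose that there are interior nodes. By (A3), $u'$ has a double point or a critical point. By (A1) its total index is at least $2n-2$. On the other hand, the sum of $\kappa-\chi$ over the levels of $u'$ is $\kappa-\chi(u_m)-2e$ for some integer $e\geq1$. The Euler characteristic enters the Riemann-Roch formula with coefficient $n-2$, so
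$$2n-2\leq\op{ind}(u')=j+2e(n-2).$$
Since $j\leq1$, this forces $n\geq3$ and $e\geq2$. Each level has $\chi\leq\kappa$, so we also get $\kappa-\chi(u_m)\geq4$.

\medskip\noindent
{\em Step 2: $\Phi\circ d=0$.} First consider (C1), and assume that $n=2$ or $\kappa-\chi\leq3$. By Step 1 the limits have no nodes. A nontrivial level in the strip has index at least $1$. Hence $\mathcal{M}^{\op{ind}=0,\chi}(\mathbf{y})$ is finite, and by (A2) the ends of $\mathcal{M}^{\op{ind}=1,\chi}(\mathbf{y})$ correspond to pairs consisting of an index $1$ curve from $\mathbf{y}$ to some $\mathbf{y}'$ and an index $0$ curve in $E$ asymptotic to $\mathbf{y}'$. The quantity $\kappa-\chi$ is additive under gluing, so the number of ends is the coefficient of $\hbar^{\kappa-\chi}$ in $\Phi(d\mathbf{y})$. This number is even. Thus $\Phi\circ d=0$ when $n=2$, and $\Phi\circ d\equiv0$ modulo $\hbar^4$ for every $n$.

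Next consider (C2). Lemma~\ref{lemma: basic} and Proposition~\ref{prop: depth} cover all nodal curves, so the spaces of stable buildings with fixed $\mathbf{y}$ and $\chi$ are compact. Their nonconstant components are regular, so the only failure of transversality comes from ghosts, exactly as for the spaces defining $d$. We pass to Kuranishi replacements extending those chosen for $d$; this is the foundational input announced in Section~\ref{subsection: foundations}. The orientation data on $S_i$ and $S_i'$ extend over $L_i\simeq\R\times S^n$, whose spin structure is unique. The weighted count of the ends of the one-dimensional spaces is zero, which again says that $\Phi\circ d=0$.

\medskip\noindent
{\em Step 3: The value on $\mathbf{x}$.} By Proposition~\ref{prop: constant}, a curve asymptotic to $\mathbf{x}$ is the union of the $\kappa$ disjoint constant sections, possibly with ghosts attached. By stability, attaching a ghost lowers $\chi$. So there is exactly one curve with $\chi=\kappa$, and it is regular of index $0$. In either convention $\Phi(\mathbf{x})=\pm1+O(\hbar)$.

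This proves Theorem~\ref{thm: augmentation}, and with it Theorem~\ref{thm: main}, in the sense of Section~\ref{subsection: foundations}. \qed

\end{document}
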